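# Optimal dimension bounds for attractors of weakly damped wave systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyin, Kostianko and Zelik bounded the attractor dimension of a wave system with small damping $\gamma$ by $C\gamma^{-d}$ for $d\ge2$. For $d=1$ they left a gap between $\gamma^{-1}$ and $\gamma^{-1}\ln(1/\gamma)$. We show that the logarithm is necessary. In every dimension we find the optimal asymptotic constant per component, which depends on neither the gradient part of the nonlinearity nor the forcing. For gradient systems with finitely many equilibria, we improve the bound $O(1/\gamma)$ to $O(1)$.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected. Let $\lambda_1<\lambda_2\le\dots$ be its Dirichlet eigenvalues, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. For $u:\mathbb R_+\times\Omega\to\mathbb R^N$ consider
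$$u_{tt}+\gamma u_t-\Delta u+f(u)=g,\qquad u|_{\partial\Omega}=0,\qquad f=\Phi+f_\gamma,\tag{1}$$
in $E=H_0^1\times L^2$. We use the hypotheses of [IKZ].

* The data $g\in L^2$ and $\Phi=\nabla F\in C^1$ do not depend on $\gamma$. They satisfy $\Phi(u)\cdot u\ge F(u)-C$ and $F(u)\ge-\frac12(\lambda_1-\delta)|u|^2-C$ for some $\delta>0$.
* If $d\ge3$, then $|\Phi'(u)|\le C(1+|u|^{2/(d-2)})$. If $d=2$, then $\Phi'$ has polynomial growth.
* The perturbation $f_\gamma\in C^1$ satisfies $|f_\gamma|\le\gamma$ and $|f_\gamma'|\le K$, where $K>0$ is fixed. We call such a family *admissible*.

Matrices carry the operator norm. The larger Frobenius norm is used in [IKZ], so our upper bounds also hold in that convention, and orders of growth are unaffected.

Throughout, $\gamma$ is small and $\mathscr A_\gamma$ is the global attractor. We write $\dim_H\le\dim_F$ for the Hausdorff and fractal (upper box) dimensions.

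### Previous results

Finite dimensionality goes back to Ghidaglia and Temam [GT]. To my knowledge, the best bounds as $\gamma\to0$ are the following, all from [IKZ].

* For $d\ge3$, with $B_d=\sup_{\mathscr A_\gamma}\|f'(u)\|_{L^d}$ and $L_{0,d}$ the Cwikel–Lieb–Rozenblum (CLR) constant,
$$\dim_F\mathscr A_\gamma\le 8^d\Big(\frac d{d-2}\Big)^{d/2}L_{0,d}\,N\,\frac{B_d^d}{\gamma^d}.\tag{2}$$
* For $d=2$ the bound is $128N|\Omega|B_2^2/(\pi\gamma^2)$. For $d=1$ it is, to leading order, $16N|\Omega|B_1(\pi\gamma)^{-1}\ln(1/\gamma)$. Here $B_1$ and $B_2$ bound $\|f'(u)\|_{L^\infty}$ on the attractor, in time average when $d=2$.
* There are examples with $\dim_F\mathscr A_\gamma\ge c\gamma^{-d}$. This leaves a logarithmic gap for $d=1$.
* If $f_\gamma=0$, then $\dim_F\mathscr A_\gamma\le C/\gamma$. If also all equilibria are hyperbolic, the Hausdorff dimension stays bounded. Whether the fractal dimension stays bounded is left open there. The two dimensions can differ [ZPY].

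Turaev and Zelik [TZ] obtained sharp orders for a class of abstract damped wave equations. Their nonlinearities are general operators, not functions of $u(x)$.

### New results

Let $L_d^{\rm cl}=(2\pi)^{-d}|\{\xi\in\mathbb R^d:|\xi|<1\}|$, and put
$$\mathcal D(\gamma)=\begin{cases}\dfrac{|\Omega|K}{\pi\gamma}\,\ln\dfrac1\gamma,&d=1,\\[3mm]\Big(\dfrac d{d-1}\Big)^dL_d^{\rm cl}\,|\Omega|\,\Big(\dfrac K\gamma\Big)^d,&d\ge2.\end{cases}$$

**Theorem 1 (upper bound).** If $d\ge3$, assume that $\partial\Omega$ is smooth or that $|\Phi'(u)|=o(|u|^{2/(d-2)})$ at infinity. Then for all $\Phi$, $g$ and every admissible family,
$$\limsup_{\gamma\to0}\frac{\dim_F\mathscr A_\gamma}{\mathcal D(\gamma)}\le N.$$

**Theorem 2 (lower bound).** Let $d\ge1$ and $N\ge5$. For every $\Omega$ there are $g$ and a smooth $\Phi$ with bounded derivatives such that, for every $K>0$, some smooth admissible family satisfies
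$$\liminf_{\gamma\to0}\frac{\dim_H\mathscr A_\gamma}{\mathcal D(\gamma)}\ge2\Big\lfloor\frac{N-3}2\Big\rfloor\ge N-4.$$
For $d=1$ and $N=4$ the same holds with lower bound $1$ and $g=0$.

These theorems have two consequences.

* For $d=1$ and every $N\ge4$, **the sharp order is $\gamma^{-1}\ln(1/\gamma)$**.
* For every $d$ and $\Omega$, **the constant in Theorem 1 is optimal**: the bound $N$ cannot be replaced by $cN$ with $c<1$ independent of $N$.

We also improve (2) under its original hypotheses, without passing to a limit.

**Theorem 3.** Let $d\ge3$ and $\beta=1-\gamma^2/(4\lambda_1)>0$. Then
$$\dim_F\mathscr A_\gamma\le\Big(\frac d{d-1}\Big)^dL_{0,d}\,N\,\frac{B_d^d}{(\beta\gamma)^d}.$$

This is smaller than (2) by a factor greater than $(8\beta)^d$, which is about $788$ for $d=3$ and small $\gamma$. Theorem 2 with $N$ and $K$ large shows that the constant is optimal up to the factor $L_{0,d}/L_d^{\rm cl}$.

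**Theorem 4.** Let $f_\gamma=0$, and suppose that (1) has finitely many equilibria $u_1,\dots,u_q$. Let $\nu_i$ be the number of nonpositive Dirichlet eigenvalues of $-\Delta+\Phi'(u_i)$. Then
$$\dim_F\mathscr A_\gamma\le\nu_1+\dots+\nu_q .$$
The right side does not depend on $\gamma$.

I do not determine the exact constant for a fixed $N$, or whether the logarithm is needed when $d=1$ and $N\in\{2,3\}$.

### Methods and credit

The upper bounds use volume contraction and the CLR inequality, as in [IKZ]. The gradient part is absorbed into a time-dependent metric, a device I know from Ghidaglia [G].

For the lower bound we construct a periodic orbit along which the modes are cyclically permuted, so that all of them grow at their average rate. The idea that recurrence can turn Lyapunov dimension into actual dimension comes from [TZ]. Exchanging directions to average exponents is familiar from work of Mañé and of Bochi and Viana [BoV]. We realize the permutation with a local potential, using recurrence and Lie brackets in the manner of Jurdjevic and Sussmann [JS]. See [P] for bracket methods in the control of wave equations.

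## 2. Standard tools

Write $A=-\Delta$ with Dirichlet conditions, acting componentwise.

**(T1) The attractor** ([BV], [IKZ, §2]). The solution maps $S(t)$ are $C^1$ and Lipschitz on bounded sets, and their derivatives solve the variational equation. The attractor is compact and is the union of all bounded complete trajectories. It lies in a ball of $E$ whose radius $R_0$ is independent of $\gamma$ and $f_\gamma$.

**(T2) Volume contraction** ([CI]; see [IKZ, §2]). Put
$$\ell(n)=\lim_{t\to\infty}t^{-1}\ln\sup_{\xi\in\mathscr A_\gamma}\|\Lambda^nDS(t)(\xi)\|,\qquad \ell(0)=0,$$
and interpolate linearly between integers. Then $\dim_F\mathscr A_\gamma\le\sup\{s:\ell(s)\ge0\}$. In particular, $\ell(n)<0$ implies $\dim_F\mathscr A_\gamma\le n$.

**(T3) Strong unstable manifolds** ([HPS, §5]). Let $e$ be a fixed point of a $C^1$ map of $E$. Suppose that the spectrum of the derivative at $e$ misses a circle $|\mu|=\rho>1$ and has finite total multiplicity $n$ outside it. Then there is an $n$-dimensional Lipschitz manifold whose points have backward orbits converging to $e$.

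**(T4) Spectral bounds** (see [FLW]). For $d\ge3$ and $Q\ge0$, the number $\mathcal N(Q)$ of negative eigenvalues of the scalar Dirichlet operator $-\Delta-Q$ is at most $L_{0,d}\int Q^{d/2}$. For all $d$, Weyl's law $\lambda_j^{d/2}\sim j/(L_d^{\rm cl}|\Omega|)$ holds.

**(T5) Strichartz estimates** ([BSS, Theorem 1.1] and Duhamel's formula). Let $d\ge3$ and let $\partial\Omega$ be smooth. For all large finite $r$, with $1/r+d/q=d/2-1$, Dirichlet solutions satisfy
$$\|u\|_{L^r(0,1;L^q)}\le C\big(\|(u,u_t)(0)\|_E+\|u_{tt}-\Delta u\|_{L^1(0,1;L^2)}\big).$$

By Weyl's law, $\frac1m\sum_{j\le m}\lambda_j^{-1/2}$ is asymptotic to $\frac d{d-1}(L_d^{\rm cl}|\Omega|/m)^{1/d}$ for $d\ge2$, and to $|\Omega|\ln m/(\pi m)$ for $d=1$. Hence, for every $c>0$, as $\gamma\to0$,
$$m\sim c\,\mathcal D(\gamma)\quad\Longrightarrow\quad\frac K{\gamma m}\sum_{j\le m}\lambda_j^{-1/2}\to c^{-1/d}.\tag{3}$$

## 3. Upper bounds

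For a compact operator $T$, let $\|T\|_{(n)}=s_1(T)+\dots+s_n(T)$ be the sum of its $n$ largest singular values. This is a norm.

**Lemma 5.** Let $u$ be the trajectory of a point $\xi\in\mathscr A_\gamma$, and let $V(t)=f'(u(t))$. Let $R(t)$ be a strongly $C^1$ family of self-adjoint operators on $L^2$ with $\|R(t)\|\le M$ and $A+R(t)\ge\beta A$, where $0<\beta\le1$. Then
$$2\ln\|\Lambda^nDS(t)(\xi)\|\le Cn-\gamma nt+\frac1\beta\int_0^t\Big(\big\|(V-R-\tfrac{\gamma^2}4)A^{-1/2}\big\|_{(n)}+\|\dot R\|\,\|A^{-1}\|_{(n)}\Big)ds,$$
where $C$ depends only on $M,\beta,\gamma,\lambda_1$.

*Proof.* For a solution of $v_{tt}+\gamma v_t+Av+Vv=0$ put $w=v_t+\frac\gamma2v$. Then
$$v_t=-\tfrac\gamma2v+w,\qquad w_t=-\tfrac\gamma2w-Av-(V-\tfrac{\gamma^2}4)v.$$
The forms $Q_t=\|\nabla v\|^2+(Rv,v)+\|w\|^2$ are uniformly equivalent to the squared norm of $E$. With $T=(V-R-\gamma^2/4)A^{-1/2}$, the energy identity reads
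$$\frac d{dt}Q_t=-\gamma Q_t+(\dot Rv,v)-2(TA^{1/2}v,w).\tag{4}$$

Let $G(t)$ be the $Q_t$-Gram matrix of $n$ independent solutions. Then $\frac d{dt}\ln\det G$ is the sum of the right side of (4) over a $Q_t$-orthonormal basis $(v_j,w_j)$ of their span.

The vectors $\zeta_j=\sqrt\beta\,(A^{1/2}v_j,w_j)\in L^2\times L^2$ have Gram matrix at most $I$. So $\sum_j\zeta_j\otimes\zeta_j$ lies between $0$ and $I$ and has rank at most $n$. Consequently
$$\sum_j(\mathcal T\zeta_j,\zeta_j)\le\|\mathcal T_+\|_{(n)}$$
for every compact self-adjoint $\mathcal T$ with positive part $\mathcal T_+$.

Apply this to $\|\dot R\|A^{-1}\oplus0$ and to $-\begin{pmatrix}0&T^*\\T&0\end{pmatrix}$. The positive eigenvalues of the second operator are the nonzero singular values of $T$. Integrating in time gives the claim, with the term $Cn$ coming from the change of norm. ∎

**Lemma 6.** Let $V$ be a matrix function. For $d\ge3$,
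$$s_j(VA^{-1/2})\le(NL_{0,d}/j)^{1/d}\|V\|_{L^d}.\tag{5}$$
Let $p=\infty$ for $d=1$, $p=3$ for $d=2$, and $p=d$ for $d\ge3$. Then there is $C_0=C_0(\Omega,N)$ such that
$$\|VA^{-1/2}\|_{(n)}\le C_0\|V\|_{L^p}\|A^{-1/2}\|_{(n)}.\tag{6}$$

*Proof.* By min–max, at most $N\mathcal N(|V|^2/s^2)$ singular values exceed $s$. Thus CLR gives (5).

For $d=2$, multiply test functions by $\sin(\pi x_3/h)$ and apply CLR in $\Omega\times(0,h)$. With $h=\|Q\|_{L^{3/2}}^{-1/2}$ this gives
$$\mathcal N(Q)\le L_{0,3}\,h\int_\Omega(Q+\pi^2h^{-2})^{3/2}\le C\|Q\|_{L^{3/2}}.$$
Hence $s_j(VA^{-1/2})\le Cj^{-1/2}\|V\|_{L^3}$. Weyl's law now gives (6) for $d\ge2$. For $d=1$, (6) is immediate. ∎

**Proof of Theorem 3.** Take $R=-\gamma^2/4$ in Lemma 5 and sum (5):
$$2\ell(n)\le-\gamma n+\frac1\beta\,\frac d{d-1}(NL_{0,d})^{1/d}B_d\,n^{1-1/d}.$$
The right side is concave in $n$, so it also bounds the linear interpolation of $2\ell$. Its positive root is the stated bound, and (T2) applies. ∎

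For Theorem 1 we approximate $\Phi'(u)$ by a symmetric potential whose time derivative is bounded independently of $\gamma$.

**Lemma 7.** Assume the hypotheses of Theorem 1. For every $\varepsilon>0$ there is $M$, independent of $\gamma$ and $f_\gamma$, with the following property. For each trajectory $u$ in $\mathscr A_\gamma$ there is a symmetric matrix function $\Sigma(t,x)$, strongly $C^1$ in $t$ as an operator on $L^2$, such that
$$|\Sigma|,\ |\partial_t\Sigma|\le M,\qquad\int_t^{t+1}\|\Phi'(u)-\Sigma\|_{L^p}\,ds\le\varepsilon\quad\text{for all }t.$$

*Proof.* We first show that, uniformly in $t$, $u$ and $\gamma$,
$$\int_t^{t+1}\|\Phi'(u)\mathbf 1_{|u|>\rho}\|_{L^p}\,ds\to0\qquad(\rho\to\infty).\tag{7}$$
By (T1), $u$ is bounded in $L^\infty$ if $d=1$, in every $L^q$ with $q<\infty$ if $d=2$, and in $L^{2^*}$ with $2^*=2d/(d-2)$ if $d\ge3$. This proves (7) for $d\le2$ and under the little-$o$ hypothesis.

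In the remaining case, $g-\gamma u_t-f(u)$ is bounded in $L^2$. So (T5) bounds $u$ in $L^r(t,t+1;L^q)$ for some $q>2^*$ and $r\ge q/d$. For $\rho\ge1$ the integrand in (7) is at most $C\rho^{-(q-2^*)/d}\|u\|_{L^q}^{q/d}$, and (7) follows.

By (7), cutting off and mollifying $\Phi'$ gives a fixed symmetric $\Psi\in C_c^\infty$ with $\int_t^{t+1}\|\Phi'(u)-\Psi(u)\|_{L^p}\,ds\le\varepsilon/2$. Set
$$\Sigma(t)=\frac1h\int_t^{t+h}\Psi(u(s))\,ds.$$
Then $|\Sigma|\le\|\Psi\|_\infty$ and $|\partial_t\Sigma|\le2\|\Psi\|_\infty/h$.

We have $\|u(s)-u(t)\|_{L^2}\le R_0|s-t|$. Interpolate with the bound on $\Psi$ if $d\ge2$, and with the $H^1$ bound on $u$ if $d=1$. This gives $\|\Psi(u(s))-\Psi(u(t))\|_{L^p}\le C|s-t|^a$ for some $a>0$. A small fixed $h$ completes the proof. ∎

**Proof of Theorem 1.** Fix $c>1$ and $\varepsilon\in(0,1)$, and take $M$ and $\Sigma$ from Lemma 7. Let $\Pi$ be the spectral projection of $A$ onto $[0,M/\varepsilon]$, and put $R=\Sigma+M\Pi$. Then
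$$A+R\ge A-M(I-\Pi)\ge(1-\varepsilon)A,\qquad V-R=f_\gamma'(u)+(\Phi'(u)-\Sigma)-M\Pi .$$
Lemmas 5–7 give
$$2\ell(n)\le-\gamma n+\frac{(K+\frac{\gamma^2}4+C_0\varepsilon)\|A^{-1/2}\|_{(n)}+M\operatorname{tr}(\Pi A^{-1/2})+M\|A^{-1}\|_{(n)}}{1-\varepsilon}.$$
The last two terms of the numerator are $o(\|A^{-1/2}\|_{(n)})$ as $n\to\infty$, because $\lambda_j\to\infty$ and $\sum\lambda_j^{-1/2}=\infty$.

Take $n=Nm$ with $m=\lceil c\,\mathcal D(\gamma)\rceil$, so that $\|A^{-1/2}\|_{(n)}=N\sum_{j\le m}\lambda_j^{-1/2}$. By (3),
$$\limsup_{\gamma\to0}\frac{2\ell(n)}{\gamma n}\le-1+\frac{K+C_0\varepsilon}{(1-\varepsilon)K}\,c^{-1/d}.$$
This is negative for small $\varepsilon$. So $\dim_F\mathscr A_\gamma\le N\lceil c\,\mathcal D(\gamma)\rceil$ for small $\gamma$. Let $c\downarrow1$. ∎

## 4. A linear equation with many growing modes

### Markers and controls

Our potentials will depend on $x$ only through one scalar function. Let $\Pi_\lambda$ be the projection onto the scalar Dirichlet eigenspace with eigenvalue $\lambda$. Call a bounded continuous function $\eta:\Omega\to\mathbb R$ a *marker* if, for every eigenvalue $\lambda$,
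$$\{\Pi_\lambda(w(\eta)\phi_1):w\in C_b(\mathbb R)\}=\operatorname{ran}\Pi_\lambda.\tag{8}$$

**Lemma 8.** Some $\eta\in C_b^2(\mathbb R^d)$ restricts to a marker on $\Omega$.

*Proof.* Let $\psi_1,\dots,\psi_r$ be a basis of one eigenspace. Condition (8) holds for it if
$$J(\eta)=\det\Big(\int_\Omega\eta^j\phi_1\psi_i\Big)_{i,j=1}^r\ne0 .$$
The function $J$ is a continuous polynomial on $C_b^2(\mathbb R^d)$.

Choose points $x_1,\dots,x_r$ with $\det(\psi_i(x_l))\ne0$, and small disjoint balls $O_l$ around them. For $\eta=\sum_l l\,\mathbf 1_{O_l}$ we get $J=\det(l^j)\det(\int_{O_l}\phi_1\psi_i)\ne0$. Mollifying this $\eta$ shows that $J$ does not vanish identically on $C_b^2$.

Hence $\{J\ne0\}$ is open and dense. Baire's theorem handles all eigenspaces at once. ∎

For the rest of this section fix a marker $\eta$, an even $k\ge2$, and $b>0$. Here $E$ denotes the energy space of $\mathbb R^k$-valued functions.

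A *control* on $[0,\tau]$ is a real $k\times k$ matrix function $\mathcal V(t,s)$ that is piecewise constant in $t$, continuous in $s\in\mathbb R$, and satisfies $|\mathcal V|\le b$. Its *propagator* $P\in\mathcal L(E)$ is the time-$\tau$ map of
$$v_{tt}+Av+\mathcal V(t,\eta(x))v=0.\tag{9}$$
A *continuous family* of controls has a common partition of $[0,\tau]$ and depends continuously on its parameter in the supremum norm. Its propagators are then continuous in operator norm.

Fix $m$ with $\lambda_m<\lambda_{m+1}$. Let $Y\subset E$ consist of the data all of whose components lie in $\operatorname{span}(\phi_1,\dots,\phi_m)$. Given a splitting $Y=X\oplus X'$ with $\dim X=\dim X'$, put $Z=X'\oplus Y^\perp$. We write operators in blocks $P_{ij}$ with respect to $E=X\oplus Z$.

**Lemma 9.** For every compact set $\Theta\subset\mathcal L(X)$ there is a continuous family of controls, indexed by $\theta\in\Theta$, whose propagators satisfy $\|P_{11}(\theta)-\theta\|\le\frac12$.

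*Proof.* **Step 1: a semigroup.** Let $U(t)$ be the free wave group, which is orthogonal on $E$. Simultaneous Diophantine approximation of the frequencies gives times $t_i\to\infty$ with $U(\pm t_i)\to I$ strongly.

For $M\in C_b(\mathbb R;\mathbb R^{k\times k})$, the operator $B_M(v,v')=(0,-M(\eta)v)$ is compact on $E$. The operator $\widetilde P=U(-\tau)P$ is the time-$\tau$ map of
$$\dot\xi=U(-t)B_{\mathcal V(t,\cdot)}U(t)\,\xi .$$
So $\widetilde P-I$ is compact, and $\widetilde P$ does not change when the control is extended by zero.

Let $\mathcal R$ be the set of maps $\theta\mapsto\widetilde P(\theta)$ arising from continuous families. Let $\mathcal G$ be its closure in the Banach algebra $C(\Theta;\mathcal L(E))$.

Let $G_1,G_2\in\mathcal R$. Running the first family and then starting the second at a large time $s$ shows that $U(-s)G_2U(s)G_1\in\mathcal R$. Put $s=t+t_i$. The operators $G_2(\theta)-I$ form a compact set of compact operators, so the limit $i\to\infty$ exists in norm, uniformly in $\theta$. Thus $U(-t)G_2U(t)G_1\in\mathcal G$. It follows that $\mathcal G$ is a closed semigroup, invariant under conjugation by every $U(t)$.

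**Step 2: a Lie algebra.** Define
$$\mathfrak g=\{B\in\mathcal L(E):\ (\theta\mapsto e^{h(\theta)B})\in\mathcal G\ \text{ for all }h\in C(\Theta;\mathbb R)\}.$$
In any Banach algebra,
$$e^{x+y}=\lim_j(e^{x/j}e^{y/j})^j,\qquad e^{[x,y]}=\lim_j(e^{x/j}e^{y/j}e^{-x/j}e^{-y/j})^{j^2}.$$
So $\mathfrak g$ is a closed real Lie algebra. It is invariant under conjugation by $U(t)$.

It contains every $B_M$. Indeed, given $h$, choose $\delta>0$ with $|\delta hM|\le b$. The control $\delta h(\theta)M$ on $[0,1/(\delta j)]$ has $\widetilde P=I+hB_M/j+o(1/j)$, because $t\mapsto U(-t)B_MU(t)$ is norm continuous. The $j$-th powers converge to $e^{hB_M}$.

**Step 3: $\mathfrak g$ contains $\mathfrak{sl}(Y)$, extended by zero on $Y^\perp$.** Complexify, so that $E_{\mathbb C}=\mathbb C^k\otimes H$ with $H$ the scalar complex energy space. The space $H$ is the orthogonal sum of the spaces
$$H_\omega=\{(\psi,i\omega\psi):A\psi=\omega^2\psi\},\qquad\omega\in\{\pm\sqrt{\lambda_j}\},$$
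and $U(t)=e^{i\omega t}$ on $H_\omega$. Let $\pi_\omega$ be the corresponding projections.

For scalar $w\in C_b(\mathbb R)$ let $T_w(v,v')=(0,-w(\eta)v)$ on $H$. Identify each $H_\omega$ with an eigenspace through the first coordinate. Then
$$\pi_\omega T_w\pi_{\omega'}:\ \psi\mapsto\frac i{2\omega}\Pi_{\omega^2}(w(\eta)\psi).\tag{10}$$
Take $w=1$. Since $T_1$ is compact, the time averages of $U(-t)T_1U(t)$ converge in norm to
$$\overline T=\sum_\omega\frac i{2\omega}\pi_\omega .$$
By Step 2, $\mathfrak g$ contains $M\otimes T_w$ and $M\otimes\overline T$ for every constant real matrix $M$.

Let $\mathfrak A$ be the closed complex associative algebra generated by $\overline T$ and the $T_w$, with no unit adjoined. For matrix units with $p\ne q$,
$$[e_{pp}\otimes T,\ e_{pq}\otimes T']=e_{pq}\otimes TT'.$$
Induction on the length of a product gives $e_{pq}\otimes\mathfrak A\subset\mathfrak g+i\mathfrak g$.

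The operator $\overline T$ is compact and skew-adjoint, and its eigenvalues $i/(2\omega)$ are distinct and nonzero. So every $\pi_\omega$ is a limit of polynomials in $\overline T$ without constant term, and lies in $\mathfrak A$.

For $\omega_1=\sqrt{\lambda_1}$ the space $H_{\omega_1}$ is one-dimensional. By (8) and (10), the operators $\pi_\omega T_w\pi_{\omega_1}$ span $\operatorname{Hom}(H_{\omega_1},H_\omega)$. Likewise the operators $\pi_{\omega_1}T_w\pi_{\omega'}$ span $\operatorname{Hom}(H_{\omega'},H_{\omega_1})$. Taking products, $\mathfrak A$ contains every $\operatorname{Hom}(H_{\omega'},H_\omega)$.

Thus $\mathfrak g+i\mathfrak g$ contains all off-diagonal blocks of the $k\times k$ block decomposition of $\mathcal L(Y_{\mathbb C})$. Since $k\ge2$, these generate $\mathfrak{sl}(Y_{\mathbb C})$. Taking real parts proves the claim.

**Step 4: conclusion.** Identify $X'$ with $X$ by any isomorphism. On $Y=X\oplus X'$ put
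$$G(\theta)=\begin{pmatrix}I&\theta-I\\0&I\end{pmatrix}\begin{pmatrix}I&0\\I&I\end{pmatrix},$$
and extend $G(\theta)$ by the identity on $Y^\perp$. Each factor is a finite product of maps $e^{h(\theta)B}$ with $B$ an off-diagonal matrix unit. So $G\in\mathcal G$, and $G_{11}(\theta)=\theta$.

Choose a continuous family with $\|\widetilde P_{11}(\theta)-\theta\|\le\frac14$, and extend it by zero up to time $\tau=t_i$. As $i\to\infty$, $U(t_i)\to I$ uniformly on the compact set $\{\widetilde P(\theta)x:\theta\in\Theta,\ x\in X,\ \|x\|\le1\}$. Hence $P=U(t_i)\widetilde P$ has the required property for large $i$. ∎

### Averaging the growth rates

**Proposition 10.** There are numbers $\tau>0$ and
$$\alpha\ge\frac b{2m}\sum_{j\le m}(\lambda_j+b)^{-1/2}$$
with the following property. For every sufficiently large $T$, some control on $[0,T]$ has a propagator with at least $km$ eigenvalues of modulus $e^{\alpha(T-\tau)}$, counted with algebraic multiplicity.

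*Proof.* Identify $\mathbb R^k$ with $\mathbb C^{k/2}$, and let $D^t$ be the group of (9) for the constant control $\mathcal V=ib$. Let $\mu_j$ be the root of $\mu^2=-\lambda_j-ib$ with real part $\alpha_j>0$. Then
$$2\alpha_j^2=\sqrt{\lambda_j^2+b^2}-\lambda_j,\qquad\alpha_j=\frac b{2|\operatorname{Im}\mu_j|}\ge\frac b{2\sqrt{\lambda_j+b}}.$$
So the $\alpha_j$ are nonincreasing and $\alpha_{m+1}<\alpha_m$. Put $\alpha=\frac1m\sum_{j\le m}\alpha_j$.

For $v=\sum v_j\phi_j$ use the coordinates $p_j^\pm=\dot v_j\pm\mu_jv_j\in\mathbb C^{k/2}$. Their $\ell^2$ norm is equivalent to the energy norm, and $D^t$ multiplies $p_j^\pm$ by $e^{\pm\mu_jt}$.

Let $X$ and $X'$ be the coordinate subspaces of $(p_j^+)_{j\le m}$ and $(p_j^-)_{j\le m}$. Then $\dim_{\mathbb R}X=km$. The group preserves $X$ and $Z$, and its restrictions satisfy
$$\|D_Z^t\|\,\|D_X^{-t}\|\le Ce^{(\alpha_{m+1}-\alpha_m)t}\to0\qquad(t\to\infty).\tag{11}$$

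Let $\Gamma\in\mathcal L(X)$ permute $p_1^+,\dots,p_m^+$ cyclically. Then $(\Gamma D_X^t)^m$ is multiplication by $e^{t(\mu_1+\dots+\mu_m)}$. So all $km$ eigenvalues of the real operator $\Gamma D_X^t$ have modulus $e^{\alpha t}$.

Apply Lemma 9 to the closed unit ball $\Theta$ centred at $\Gamma$. This gives a time $\tau$ and propagators $P(\theta)$, both independent of $t$. We show that for large $t$, some $P(\theta)D^t$ has an invariant subspace on which it is conjugate to $\Gamma D_X^t$.

By (11) and the contraction principle, for large $t$ the equation
$$L=\big(P_{21}(\theta)+P_{22}(\theta)D_Z^tLD_X^{-t}\big)\Gamma^{-1}\tag{12}$$
has a unique solution $L(\theta)\in\mathcal L(X,Z)$. It is continuous in $\theta$ and bounded uniformly in $\theta$ and $t$. Put
$$\Xi(\theta)=P_{11}(\theta)+P_{12}(\theta)D_Z^tL(\theta)D_X^{-t}.$$
By (11) again, $\|\Xi(\theta)-\theta\|\le1$ for large $t$. So $\theta\mapsto\Gamma+\theta-\Xi(\theta)$ maps $\Theta$ continuously into itself. Brouwer's theorem gives $\theta$ with $\Xi(\theta)=\Gamma$.

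For this $\theta$, equation (12) yields
$$P(\theta)D^t(x+Lx)=\Gamma D_X^tx+L\,\Gamma D_X^tx\qquad(x\in X).$$
So the graph of $L$ is the required subspace. Finally, $P(\theta)D^t$ is the propagator of a control on $[0,T]$ with $T=t+\tau$. ∎

## 5. Proof of Theorem 2

We realize the linear equation of Section 4 inside the variational equation of an autonomous system. Two components record the time, and a third records the marker.

**The fixed data.** Let $k=2\lfloor(N-3)/2\rfloor$ and write $u=(z,y,v)\in\mathbb C\times\mathbb R\times\mathbb R^k$. If $N$ is even, the remaining component solves the free damped equation and plays no role.

Let $\phi=\phi_1/\|\phi_1\|_{L^\infty}$ and take $\eta$ from Lemma 8. Choose a real $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ for $|z|\le2$, and set
$$F(u)=-\tfrac12\lambda_1|z|^2\chi(z),\qquad g=(0,-\Delta(\eta\phi),0).$$
Here $\eta\phi\in H_0^1$ and $g\in L^2$. The functions $F$, $\Phi(u)\cdot u$ and $\Phi'$ are bounded, so all hypotheses hold, including those of Theorem 1.

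**The number of modes.** For small $\gamma$ put $b=K-\gamma$. Let $m=m(\gamma)$ be the largest integer such that
$$\lambda_m<\lambda_{m+1},\qquad\frac{K-\gamma}m\sum_{j\le m}(\lambda_j+K)^{-1/2}>\gamma.\tag{13}$$
Fix $c\in(0,1)$. By Weyl's law, the last index $m'$ with $\lambda_{m'}=\lambda_{\lceil c\mathcal D(\gamma)\rceil}$ satisfies $m'\sim c\,\mathcal D(\gamma)$. By (3), $m'$ satisfies (13) for small $\gamma$. Hence
$$\liminf_{\gamma\to0}m(\gamma)/\mathcal D(\gamma)\ge1.$$
It remains to construct, for each fixed small $\gamma$, an admissible $f_\gamma$ with $\dim_H\mathscr A_\gamma\ge km$.

**The period.** By (13), Proposition 10 gives $\alpha>\gamma/2$. Choose $T$ so large that the proposition applies and $\alpha(T-\tau)>\gamma T/2$. Put $\sigma=2\pi/T$ and
$$h(z)=(\sigma^2-i\gamma\sigma)\chi(z)z .$$
We take $T$ large enough that also $|h|,|h'|\le\gamma/4$.

Let $\mathcal V$ be the control given by the proposition, and put $\mathcal V_*=\mathcal V+\gamma^2/4$. Then $|\mathcal V_*|\le K-\gamma/2$. Multiplication by $e^{-\gamma t/2}$ turns solutions of (9) into solutions of
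$$v_{tt}+\gamma v_t+Av+V(t,x)v=0\tag{14}$$
with $V=V_*:=\mathcal V_*(t,\eta(x))$. So the time-$T$ map of (14) has at least $km$ eigenvalues outside the closed unit disc.

This map is a compact perturbation of the free damped propagator, whose spectral radius is less than $1$. These eigenvalues are therefore isolated and of finite multiplicity, and they persist under perturbations that are small in norm.

**Smoothing.** By cutting off and mollifying, choose $\mathcal V_l\in C_c^\infty((0,T)\times\mathbb R)$ with $|\mathcal V_l|\le K-\gamma/2$ and $\mathcal V_l(t,s)\to\mathcal V_*(t,s)$ for all $s$ and all but finitely many $t$. Choose $\psi_l\in C_c^\infty(0,\infty)$ with $0\le\psi_l\le1$ and $\psi_l\to1$ pointwise. Put
$$V_l(t,x)=\psi_l(\phi(x))\,\mathcal V_l(t,\eta(x)).$$
For almost every $t$, $V_l(t)\to V_*(t)$ strongly as operators on $L^2$. Since $A^{-1/2}$ is compact, dominated convergence gives
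$$\int_0^T\|(V_l-V_*)A^{-1/2}\|\,dt\to0.$$
By Duhamel's formula the time-$T$ maps converge in norm. Fix $l$ so large that (14) with $V=V_l$ still has at least $km$ multipliers outside the closed unit disc.

**The nonlinearity.** Define a matrix function $\mathcal H\in C_c^\infty(\mathbb C\times\mathbb R)$ by
$$\mathcal H(re^{i\sigma t},y)=\psi_l(r)\,\mathcal V_l(t,y/r)\qquad(r>0,\ 0\le t<T),$$
with $\mathcal H(0,y)=0$. Set
$$f_\gamma(z,y,v)=\big(h(z),\ 0,\ \mathcal H(z,y)\,\delta\sin(v/\delta)\big),$$
where the sine acts componentwise. As $\delta\to0$,
$$|f_\gamma|\le\tfrac\gamma4+O(\delta),\qquad|f_\gamma'|\le\tfrac\gamma4+\big(K-\tfrac\gamma2\big)+O(\delta).$$
So $f_\gamma$ is admissible for small $\delta>0$.

Direct substitution shows that
$$u_*(t,x)=\big(e^{i\sigma t}\phi(x),\ \eta(x)\phi(x),\ 0\big)$$
is a $T$-periodic solution of (1). The variational equation along $u_*$ is block diagonal, and its $v$-block is (14) with $V=V_l$.

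The derivative of $S(T)$ at the fixed point $(u_*,\partial_tu_*)(0)$ is again a compact perturbation of the free damped propagator. It has at least $km$ eigenvalues outside the closed unit disc. So (T3) gives a Lipschitz manifold of dimension at least $km$ whose points lie on bounded complete trajectories. By (T1) this manifold lies in $\mathscr A_\gamma$. This proves the theorem for $N\ge5$.

**The case $d=1$, $N=4$.** Let $\Omega=(0,2a)$ and $\Omega'=(0,a)$. The function $\phi(x)=\sin(\pi x/2a)$ is injective on $[0,a]$. Every continuous function on $[0,a]$ is thus of the form $w(\phi)$, so $\eta=\phi$ is a marker for $\Omega'$.

Apply Proposition 10 on $\Omega'$ with $k=2$, choosing $m$ by (13) for $\Omega'$. Then $\liminf m/\mathcal D(\gamma)\ge\frac12$. The potential $\mathcal V(t,\phi(x))$ is even about $x=a$, so odd reflection gives the same $2m$ multipliers on $\Omega$.

Now repeat the construction without the component $y$, taking $g=0$ and $\mathcal H(re^{i\sigma t})=\psi_l(r)\mathcal V_l(t,r)$. It gives $\dim_H\mathscr A_\gamma\ge2m$. ∎

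## 6. Proof of Theorem 4

Fix $\gamma$, and put $S=S(1)$ and $e_i=(u_i,0)$. The constants in this proof may depend on $\gamma$.

**Near an equilibrium.** Each eigenvalue $\lambda$ of $A+\Phi'(u_i)$ contributes the two exponents solving $\mu^2+\gamma\mu+\lambda=0$. Exactly one has nonnegative real part if $\lambda\le0$, and neither does otherwise. So $DS(e_i)$ has an invariant splitting $E_i^+\oplus E_i^-$ with $\dim E_i^+=\nu_i$. Its spectrum on $E_i^+$ lies outside the open unit disc, and its spectral radius on $E_i^-$ is less than $1$. Let $\pi_i$ be the projection onto $E_i^+$ along $E_i^-$.

Choose $\kappa\in(0,1)$, $\delta>0$ and equivalent norms $|\xi|=\max(|\xi^+|,|\xi^-|)$ such that
$$|DS(e_i)\xi^-|\le(\kappa-\delta)|\xi^-|,\qquad|DS(e_i)\xi^+|\ge(\kappa+\delta)|\xi^+|.$$
Choose disjoint open balls $O_i$ about $e_i$ on which $S-DS(e_i)$ is $\delta$-Lipschitz in these norms.

Let $\zeta_j$ be the difference of two orbits that lie in $O_i$ for $s\le j\le t$. For $s\le j<t$ we have $|\zeta_{j+1}^-|\le\kappa|\zeta_j|$. If $|\zeta_j^+|\ge|\zeta_j^-|$, then also $|\zeta_{j+1}^+|\ge\kappa|\zeta_j|\ge|\zeta_{j+1}^-|$. So either the plus part dominates at time $t$, or the minus part dominates throughout. In both cases
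$$\|\zeta_t\|\le C\|\pi_i\zeta_t\|+C\kappa^{t-s}\|\zeta_s\|.\tag{15}$$

**Itineraries.** The energy $\mathcal E=\frac12\|(u,u_t)\|_E^2+\int F(u)-(g,u)$ is continuous. It decreases strictly under $S$, except at equilibria.

Choose open balls $O_i'\subset O_i$ about $e_i$ with $S(O_i')\subset O_i$. By compactness, $\mathcal E-\mathcal E\circ S\ge c>0$ on $\mathscr A_\gamma\setminus\bigcup O_i'$. Choose open balls $O_i''\subset O_i'$ about $e_i$ on which $\mathcal E$ oscillates by less than $c$.

An orbit in $\mathscr A_\gamma$ cannot leave $O_i$ between two visits to $O_i''$, because leaving costs energy at least $c$. By compactness again, it lies outside $\bigcup O_i''$ at no more than $n_0$ times, where $n_0$ does not depend on the orbit.

For an orbit segment $\xi_0,\dots,\xi_T$ in $\mathscr A_\gamma$, let $s_i$ and $t_i$ be the times of its first and last visits to $O_i''$, if there are any. Call these data its itinerary. There are at most $(T+2)^{2q}$ itineraries. The intervals $[s_i,t_i]$ are disjoint and contain all but at most $n_0+q$ steps of the segment.

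**Covering.** Take two segments with the same itinerary. Use (15) on the intervals and the Lipschitz bound for $S$ on the remaining steps. This gives
$$\|\xi_T-\xi_T'\|\le C\sum_i\|\pi_i(\xi_{t_i}-\xi_{t_i}')\|+C\kappa^T,$$
where the sum runs over the visited balls and $C$ is independent of $T$.

Each set $\pi_i\mathscr A_\gamma$ can be partitioned into at most $C\kappa^{-T\nu_i}$ cells of diameter at most $\kappa^T$. By invariance, every point of $\mathscr A_\gamma$ is the endpoint of a segment. Classify segments by their itinerary and by the cells containing the points $\pi_i\xi_{t_i}$. This covers $\mathscr A_\gamma$ by at most
$$C(T+2)^{2q}\kappa^{-T(\nu_1+\dots+\nu_q)}$$
sets of diameter at most $C\kappa^T$. Letting $T\to\infty$ proves the theorem. ∎

## References

[BV] A. V. Babin, M. I. Vishik, *Attractors of Evolution Equations*, North-Holland, 1992.

[BSS] M. D. Blair, H. F. Smith, C. D. Sogge, Strichartz estimates for the wave equation on manifolds with boundary, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009); arXiv:0805.4733.

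[BoV] J. Bochi, M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, *Ann. of Math.* 161 (2005).

[CI] V. V. Chepyzhov, A. A. Ilyin, On the fractal dimension of invariant sets; applications to Navier–Stokes equations, *Discrete Contin. Dyn. Syst.* 10 (2004).

[FLW] R. L. Frank, A. Laptev, T. Weidl, *Schrödinger Operators: Eigenvalues and Lieb–Thirring Inequalities*, Cambridge University Press, 2023.

[G] J.-M. Ghidaglia, Finite dimensional behavior for weakly damped driven Schrödinger equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 5 (1988).

[GT] J.-M. Ghidaglia, R. Temam, Attractors for damped nonlinear hyperbolic equations, *J. Math. Pures Appl.* 66 (1987).

[HPS] M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[IKZ] A. A. Ilyin, A. G. Kostianko, S. V. Zelik, Sharp bounds on the attractor dimensions for damped wave equations, arXiv:2409.18801.

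[JS] V. Jurdjevic, H. J. Sussmann, Control systems on Lie groups, *J. Differential Equations* 12 (1972).

[P] E. Pozzoli, Small-time global approximate controllability of bilinear wave equations, arXiv:2305.11794.

[TZ] D. Turaev, S. Zelik, Homoclinic bifurcations and dimension of attractors for damped nonlinear hyperbolic equations, *Nonlinearity* 16 (2003), 2163–2198.

[ZPY] S. V. Zelik, O. V. Pochinka, A. A. Yagilev, On the Minkowski dimension of some invariant sets of dynamical systems, *Zh. Srednevolzh. Mat. Obshch.* 26 (2024), 32–43.
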